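\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Vmin}{V_{\min}}

\title{Private Kernels of Tukey Regions from One Random Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Sheffet gave a differentially private algorithm that, on a low-dimensional dataset $P$, finds a depth $\kappa$ and an \emph{$(\alpha,\Delta)$-kernel} of the Tukey region $D_P(\kappa)$. This is a set whose convex hull lies between a slightly shrunk copy of $D_P(\kappa)$ and a slightly inflated copy of $D_P(\kappa-\Delta)$. We give a short proof of their theorem. Our algorithm makes one call to the exponential mechanism and one call to the Gaussian mechanism, and its analysis needs only two elementary lemmas on convex bodies.

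The main observation is that many independent uniform points from a single, randomly chosen Tukey region can be released at the privacy cost of one point. The largest simplex among them gives coordinates in which that region is ``fat'', and noisy depths on a mesh then give the kernel. The proof also lowers the dimension factor in $\Delta$ from $2^{d^2\poly\log d}$ to $(12d)^{d/2}$, and it yields a kernel at a prescribed depth for an additive increase in $\Delta$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The convex hull is a natural summary of low-dimensional data such as locations. It determines the diameter, the width and every smallest enclosing convex shape. It can also be changed completely by one record, so it cannot be released accurately under differential privacy~\cite{DMNS06}.

Gao and Sheffet~\cite{GS21} proposed to approximate a robust version of the hull. The \emph{Tukey depth}~\cite{Tuk75} of a point $x$, written $\TD(x,P)$, is the least number of points of $P$ in a closed halfspace containing $x$. The \emph{Tukey regions} $D_P(\kappa)=\{x:\TD(x,P)\ge\kappa\}$ are nested convex sets, and $D_P(1)$ is the convex hull $\CH(P)$. The approximation may err both in scale and in depth.

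\begin{definition}[\cite{GS21}]
\label{def:kernel}
A set $\calS$ is an \emph{$(\alpha,\Delta)$-kernel} of $D_P(\kappa)$ if, for some points $c_1,c_2$,
\[
c_1+(1-\alpha)\big(D_P(\kappa)-c_1\big)\ \subset\ \CH(\calS)\ \subset\ c_2+(1+\alpha)\big(D_P(\kappa-\Delta)-c_2\big).
\]
\end{definition}

The main theorem of~\cite{GS21} says that a depth $\kappa$ and such a kernel can be found privately and efficiently. The easy case is a \emph{fat} region, one that lies in a known cube and contains a cube of comparable size. There it suffices to scan a mesh with noisy depth queries. The difficulty is to find coordinates in which some region is fat.

Gao and Sheffet find them with a recursive bounding-box algorithm. It is built from private quasi-concave optimization, private diameter estimation and a private search over directions. Their box contains $D_P(\kappa)$, but its volume is controlled only by a shallower region. They therefore design a further mechanism, which selects a depth at which the volumes of two regions are comparable.

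We keep the final scan and replace everything before it by one random sample. Choose a depth $J$ with probability proportional to $e^{\epsilon J/4}\vol(D_P(J))^m$, keep it secret, and publish $m$ uniform points of $D_P(J)$. The volumes cancel in the density of the output, and what remains is an exponential mechanism. The largest simplex spanned by these points lies in $D_P(J)$, and with high probability a box around it contains $D_P(J)$. Both bounds concern \emph{the same region}, so no fatness condition has to be tested and no stable depth has to be sought.

\paragraph{The Setting.}
We work in the setting of~\cite{GS21}. The input is a multiset $P$ of $n$ points from the grid $\G^d\subset[0,1]^d$, whose coordinates are multiples of $2^{-\upsilon}$ for an integer $\upsilon\ge1$. Throughout, $\epsilon\in(0,1]$ and $\alpha,\beta,\delta\in(0,\frac12]$. The dimension is regarded as a constant, and \emph{efficient} means running time $(n\upsilon\epsilon^{-1}\alpha^{-1}\log\frac1{\beta\delta})^{\poly(d)}$. As in~\cite{GS21,KSS20}, algorithms may compute with real numbers and draw continuous random variables. In our bounds, $O(\cdot)$ hides only absolute constants.

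The problem is trivial unless $\kappa>\Delta$ and $D_P(\kappa)\neq\emptyset$, so we insist on both. Gao and Sheffet make the standing assumption that the regions they use are \emph{non-degenerate}, that is, of positive volume. Theorem~\ref{thm:main} makes this assumption too, and Section~\ref{sec:degenerate} removes it. Privacy holds on all inputs.

\paragraph{Detailed Contribution and Organization.}
Section~\ref{sec:prelim} collects standard background. The rest is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:geometry} proves the two geometric lemmas. The largest simplex of a random sample makes a convex body fat, and the mesh points inside a fat body approximate it.
\item Section~\ref{sec:sample} shows how to release a uniform sample from a deep Tukey region.
\item Section~\ref{sec:kernel} gives the kernel algorithm and completes the proof of the main theorem.
\item Section~\ref{sec:extensions} contains two extensions that the main proof does not use. One gives pure privacy or a smaller power of $1/\alpha$, and the other handles degenerate inputs.
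\end{itemize}
Sections~\ref{sec:geometry}--\ref{sec:kernel} together prove the following.

\begin{theorem}
\label{thm:main}
There are an efficient $(\epsilon,\delta)$-differentially private algorithm and an integer
\[
\Delta=O\Big(\frac{(12d)^{d/2}}{\epsilon}\cdot\Big(\frac1\alpha\Big)^{d/2}\sqrt{\log\tfrac1\delta}\,\log\tfrac1{\alpha\beta}\Big)
\]
with the following property. Put $K=2\upsilon\Delta$. Let $|P|\ge(d+1)K$, so that $D_P(K)\ne\emptyset$, and assume that $D_P(K)$ is non-degenerate. Then, with probability at least $1-\beta$, the algorithm returns a depth $\kappa\in(\Delta,K]$ and an $(\alpha,\Delta)$-kernel $\calS$ of $D_P(\kappa)$. Moreover, $\calS\subset D_P(\kappa-\Delta)$.
\end{theorem}

\noindent This implies the main theorem of~\cite{GS21}. That theorem has $2^{d^2\poly\log d}$ in place of $(12d)^{d/2}$ and asks for $|P|\ge\tilde\Omega(d^4\upsilon\Delta)$. It assumes non-degeneracy at the larger depth $4\lceil d^3\upsilon+d^3\log_2d\rceil\Delta$. It also needs $\Delta$ to exceed the error of the bounding-box algorithm, a condition that has no counterpart here.

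\paragraph{Additional Works.}
The plan of first making a body fat and then using a mesh is due to Agarwal, Har-Peled and Varadarajan~\cite{AHV04}, and its private form is due to~\cite{GS21}. Beimel et al.~\cite{BMNS19} used Tukey depth to find one point of the hull privately. Kaplan, Sharir and Stemmer~\cite{KSS20} did so efficiently, with the exponential mechanism over Lebesgue measure. Their mechanism is essentially the case $m=1$ of our Algorithm~\ref{alg:sample}, and the volume bound in Fact~\ref{fact:tukey} is theirs. Sampling it through the nested regions is described in~\cite{BZ25}. Scoring a tuple by its worst entry, in order to avoid composition, appears in work on private top-$k$ selection~\cite{GJMR22}.

Normalizing a convex body by a largest simplex is classical; see, e.g.,~\cite{LZ91}. Random samples are known to approximate convex bodies, with sharper bounds than we need~\cite{BCH15,Nas17}. The union bound in Lemma~\ref{lem:simplex} is the sample-compression argument of~\cite{LW86}. What we add is the use of a jointly drawn tuple as a uniform sample from one secret region. Other private geometric algorithms treat floating bodies under distributional assumptions~\cite{BMZ22}, John ellipsoids~\cite{MOS26}, and single points in convex hulls~\cite{AAS26}. We know of no earlier proof of the kernel theorem besides that of~\cite{GS21}.

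\section{Preliminaries}
\label{sec:prelim}

\subsection{Geometry}

A \emph{convex body} is a compact convex set of positive volume. Affinely independent points $v_0,\dots,v_d$ define \emph{simplex coordinates} $\lambda(x)\in\R^d$ by
\[
x=v_0+\sum_{i=1}^d\lambda_i(x)\,(v_i-v_0).
\]
In these coordinates the simplex is $\CH(0,e_1,\dots,e_d)$, which contains the cube $[0,1/d]^d$. For $i\geq1$, replacing the vertex $v_i$ by $x$ multiplies the volume of the simplex by $|\lambda_i(x)|$.

\paragraph{Tukey Depth.}
The centerpoint theorem (see~\cite{Ede87}) says that $D_P(j)\ne\emptyset$ for every $j\le n/(d+1)$. The next fact is essentially in~\cite[Section~3]{KSS20}. We include the argument, with a cruder constant.

\begin{fact}
\label{fact:tukey}
For $1\le j\le n$, the region $D_P(j)\subset[0,1]^d$ is the intersection of an efficiently computable list of halfspaces, each bounded by a hyperplane spanned by points of $\G^d$. If its volume is positive, then it is at least $\Vmin=(d\,2^\upsilon)^{-3d^3}$.
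\end{fact}
\begin{proof}
The region is the intersection of the hulls $\CH(Q)$ over all $Q\subset P$ of size $n-j+1$. Adding points of $\{0,e_1,\dots,e_d\}$, each outside the current affine hull, makes $\CH(Q)$ a face of a full-dimensional polytope. So it suffices to list the halfspaces whose boundary is spanned by points of $P\cup\{0,e_1,\dots,e_d\}$, and to keep those that contain at least $n-j+1$ points of $P$.

Each boundary has an integer equation with coefficients of absolute value at most $d!\,2^{\upsilon d}$. By Cramer's rule, the coordinates of each vertex have a common denominator of at most $d!\,(d!\,2^{\upsilon d})^d\le(d\,2^\upsilon)^{d^2}$. Hence $d+1$ affinely independent vertices span a volume of at least $(d\,2^\upsilon)^{-d^2(d+1)}/d!\ge\Vmin$.
\end{proof}

In particular, one can efficiently evaluate depths and triangulate every region. A triangulation gives the volume of the region and a way to sample from it uniformly.

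\subsection{Differential Privacy}

Two datasets are \emph{neighbors} if one is obtained from the other by adding a point. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-differentially private, or $(\epsilon,\delta)$-DP, if $\Pr[\mathcal A(P)\in O]\le e^\epsilon\Pr[\mathcal A(P')\in O]+\delta$ for all neighbors $P,P'$ and all events $O$. We write $\epsilon$-DP when $\delta=0$. The \emph{sensitivity} of a query is the largest change in its value between neighbors. We use three standard results.
\begin{itemize}
\item \emph{Composition}~\cite{DR14}. Privacy parameters add under adaptive composition, and post-processing does not increase them.
\item \emph{The exponential mechanism}~\cite{MT07}. If $q_P(x)$ has sensitivity $1$ for every $x$, then sampling with density proportional to $e^{\epsilon q_P(x)/2}$, relative to a fixed measure, is $\epsilon$-DP.
\item \emph{The Gaussian mechanism}~\cite[Theorem~A.1]{DR14}. For $\epsilon<1$, adding independent $\mathcal N(0,\sigma^2)$ noise to $N$ queries of sensitivity $1$ is $(\epsilon,\delta)$-DP whenever $\sigma>\sqrt{2N\ln(1.25/\delta)}/\epsilon$.
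\end{itemize}
Given a public integer $K\geq 1$, all our queries are built from the capped depth
\[
h(x)=\min\{K,\TD(x,P)\}.
\]
It has sensitivity $1$ at every $x$, and so does its minimum over any fixed set of points.

\section{Tools, Part 1: Two Lemmas on Convex Bodies}
\label{sec:geometry}

Let $m$ be the least integer greater than $d$ for which
\begin{equation}
\label{eq:m}
m^{d+1}(1-4^{-d})^{m-d-1}\le\beta/3 .
\end{equation}
Taking logarithms shows that $m=O\big(4^d(d^2+\log\frac1\beta)\big)$.

\begin{lemma}
\label{lem:simplex}
Draw $m$ independent uniform points from a convex body $C\subset\R^d$. Let $v_0,\dots,v_d$ be those among them that span a simplex of largest volume, listed in the order drawn. With probability at least $1-\beta/3$, the coordinates of this simplex satisfy $\lambda(C)\subset[-2,2]^d$.
\end{lemma}
\begin{proof}
Almost surely, any $d+1$ of the points are affinely independent. Fix a set $I$ of $d+1$ indices, condition on the points with these indices, and let $\lambda$ be the coordinates of their simplex.

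Suppose that $M=\max_{x\in C}|\lambda_i(x)|>2$ for some $i$, and let $y\in C$ attain this maximum. On the set $C'=\frac34y+\frac14C\subset C$ we have $|\lambda_i|\ge\frac34M-\frac14M>1$. So if another sample point falls in $C'$, exchanging it for the $i$th vertex gives a larger simplex. Since $\vol(C')=4^{-d}\vol(C)$, all the other points miss $C'$ with probability $(1-4^{-d})^{m-d-1}$.

This bounds the probability that $I$ spans a largest simplex and violates the conclusion. There are at most $m^{d+1}$ sets $I$, so~\eqref{eq:m} finishes the proof.
\end{proof}

Next, define a mesh $\Lambda$ and a center $c$ by
\[
r=\lceil2d/\alpha\rceil,\qquad \Lambda=\tfrac1r\Z^d\cap[-2,2]^d,\qquad c=\big(\tfrac1{2d},\dots,\tfrac1{2d}\big).
\]
The mesh contains $0,e_1,\dots,e_d$ and has $N=(4r+1)^d\le(11d/\alpha)^d$ points.

\begin{lemma}
\label{lem:mesh}
If $C$ is convex and $[0,1/d]^d\subset C\subset[-2,2]^d$, then $c+(1-\alpha)(C-c)\subset\CH(\Lambda\cap C)$.
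\end{lemma}
\begin{proof}
Let $x\in C$ and $x'=(1-\alpha)x+\alpha c$. By convexity, $C$ contains $(1-\alpha)x+\alpha[0,1/d]^d$. This is a cube with center $x'$ and side $\alpha/d\ge2/r$, so it contains a whole cell of $\frac1r\Z^d$ that contains $x'$. The corners of that cell lie in $\Lambda\cap C$, and $x'$ is in their convex hull.
\end{proof}

\section{Tools, Part 2: A Private Sample from a Tukey Region}
\label{sec:sample}

Algorithm~\ref{alg:sample} supplies the sample that Lemma~\ref{lem:simplex} needs. Its privacy loss does not depend on $m$. Instead, $m$ controls how far below $K$ the chosen depth may fall, which we bound by
\[
W=\Big\lceil\frac4\epsilon\Big(m\ln\frac1{\Vmin}+\ln\frac3\beta\Big)\Big\rceil=O\Big(\frac{5^d\,\upsilon\log(1/\beta)}{\epsilon}\Big).
\]

\begin{algorithm}[ht]
\caption{Private Sample from a Tukey Region}
\label{alg:sample}
{\bf Input}: Dataset $P\subset\G^d$; depth cap $K$; parameters $\epsilon,\beta$.
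\begin{algorithmic}[1]
\STATE Put $C_j=D_P(j)$ for $1\le j\le K$, and $C_j=[0,1]^d$ for every integer $j\le0$.
\STATE Draw an integer $J\le K$ with $\Pr[J=j]\propto e^{\epsilon j/4}\,\vol(C_j)^m$. Do not release $J$.
\RETURN $m$ independent uniform points $x_1,\dots,x_m$ of $C_J$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:sample}
Algorithm~\ref{alg:sample} is efficient and $\frac\epsilon2$-DP. If $b\le K$ is an integer with $\vol(C_b)\ge\Vmin$, then $\Pr[J\le b-W]\le\beta/3$.
\end{lemma}
\begin{proof}
Efficiency follows from Fact~\ref{fact:tukey}. The depths $j\le0$ form a single case, of total weight $1/(1-e^{-\epsilon/4})$, and the regions with $j>n$ are empty.

For privacy, fix $x_1,\dots,x_m\in[0,1]^d$ and put $q=\min_ih(x_i)$. For $j\le K$, all the $x_i$ lie in $C_j$ exactly when $j\le q$. So, outside a null set, the density of the output at this tuple is proportional to
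\[
\sum_{j\le q}e^{\epsilon j/4}\,\vol(C_j)^m\cdot\frac1{\vol(C_j)^m}\ =\ \frac{e^{\epsilon q/4}}{1-e^{-\epsilon/4}} .
\]
This is the exponential mechanism with privacy parameter $\epsilon/2$ and the score $q$, which has sensitivity $1$.

Finally, $\Vmin\le\vol(C_j)\le1$ for all $j\le b$. Therefore
\[
\Pr[J\le b-W]\ \le\ \frac{\sum_{j\le b-W}e^{\epsilon j/4}}{\sum_{j\le b}e^{\epsilon j/4}\,\Vmin^m}\ =\ e^{-\epsilon W/4}\,\Vmin^{-m}\ \le\ \frac\beta3.\qedhere
\]
\end{proof}

\section{Private Approximation of a Kernel}
\label{sec:kernel}

It remains to release noisy depths on the mesh. The depths of the simplex's vertices will serve in place of the secret $J$. Set
\[
\sigma=\frac4\epsilon\sqrt{N\ln\tfrac2\delta},\qquad
E=\Big\lceil\sigma\sqrt{2\ln\tfrac{6N}\beta}\,\Big\rceil=O\Big(\frac{(12d/\alpha)^{d/2}}{\epsilon}\sqrt{\log\tfrac1\delta\,\log\tfrac1{\alpha\beta}}\Big).
\]

\begin{algorithm}[ht]
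\caption{Private Kernel of a Tukey Region}
\label{alg:kernel}
{\bf Input}: Dataset $P\subset\G^d$; depth cap $K$; parameters $\epsilon,\delta,\alpha,\beta$.
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:sample}. Let $v_0,\dots,v_d$ span a largest simplex among its points, as in Lemma~\ref{lem:simplex}.
\STATE Identify each point $x$ with its simplex coordinates $\lambda(x)$. Thus $v_0,\dots,v_d\in\Lambda$.
\STATE For each $z\in\Lambda$, put $\tilde h(z)=h(z)+\mathcal N(0,\sigma^2)$, with independent noise.
\RETURN $\kappa=\min\big\{K,\ \lfloor\min_i\tilde h(v_i)\rfloor+E\big\}$ and $\calS=\{z\in\Lambda:\ \tilde h(z)\ge\kappa-3E\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:kernel}
Algorithm~\ref{alg:kernel} is efficient and $(\epsilon,\delta)$-DP. If $K\ge W$ and $D_P(K)$ has positive volume, then with probability at least $1-\beta$ we have $K-W<\kappa\le K$ and
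\begin{equation}
\label{eq:sandwich}
c+(1-\alpha)\big(D_P(\kappa)-c\big)\ \subset\ \CH(\calS)\ \subset\ D_P(\kappa-4E).
\end{equation}
\end{theorem}
\begin{proof}
Step~1 is $\frac\epsilon2$-DP. Given its output, Step~3 is the Gaussian mechanism on $N$ queries of sensitivity $1$, and it is $(\frac\epsilon2,\delta)$-DP. The rest is post-processing. The algorithm examines at most $m^{d+1}$ simplices and evaluates $N$ depths, so it is efficient.

For utility, each of the following events fails with probability at most $\beta/3$.
\begin{enumerate}
\item[(i)] $J>K-W$. This is Lemma~\ref{lem:sample} with $b=K$, together with Fact~\ref{fact:tukey}.
\item[(ii)] $C_J\subset[-2,2]^d$ in simplex coordinates. This is Lemma~\ref{lem:simplex}, applied conditionally on $J$.
\item[(iii)] $|\tilde h(z)-h(z)|\le E$ for all $z\in\Lambda$. The failure probability is at most $2Ne^{-E^2/2\sigma^2}$.
\end{enumerate}
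Assume that all three hold, and put $k=\min_ih(v_i)$. The vertices lie in $C_J=D_P(J)$, so $J\le k\le K$. Since $D_P(k)$ is convex and contains the vertices,
\begin{equation}
\label{eq:fat}
[0,1/d]^d\ \subset\ \CH(v_0,\dots,v_d)\ \subset\ D_P(k)\ \subset\ D_P(J)\ \subset\ [-2,2]^d .
\end{equation}
The numbers $k$ and $E$ are integers, so (iii) gives
\begin{equation}
\label{eq:kappa}
k\le\kappa\le k+2E .
\end{equation}
In particular, $K-W<\kappa\le K$.

Every $z\in\calS$ has $h(z)\ge\tilde h(z)-E\ge\kappa-4E$. By convexity, this gives the second inclusion in~\eqref{eq:sandwich}. Every $z\in\Lambda\cap D_P(k)$ has $\tilde h(z)\ge k-E\ge\kappa-3E$, so it belongs to $\calS$. By~\eqref{eq:fat}, Lemma~\ref{lem:mesh} applies to $D_P(k)$, and we get
\[
c+(1-\alpha)\big(D_P(\kappa)-c\big)\ \subset\ c+(1-\alpha)\big(D_P(k)-c\big)\ \subset\ \CH\big(\Lambda\cap D_P(k)\big)\ \subset\ \CH(\calS).\qedhere
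\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=\max\{4E,\lceil W/\upsilon\rceil\}$. Both terms obey the stated bound, because $5^d=O((12d/\alpha)^{d/2})$. Run Algorithm~\ref{alg:kernel} with $K=2\upsilon\Delta\ge W+\Delta$. By Theorem~\ref{thm:kernel}, with probability at least $1-\beta$ we have $\Delta<\kappa\le K$, and~\eqref{eq:sandwich} holds. Hence $\CH(\calS)\subset D_P(\kappa-\Delta)$. Definition~\ref{def:kernel} is then satisfied with $c_1=c$ and with any $c_2\in D_P(\kappa-\Delta)$.
\end{proof}

\paragraph{Comment.}
The cap $K$ in Theorem~\ref{thm:kernel} is ours to choose. Since $K-W<\kappa\le K$, the set $\calS$ is also an $(\alpha,W+4E)$-kernel of $D_P(K)$ itself. Gao and Sheffet ask whether a kernel can be found at a given depth, with no fatness or volume-ratio condition. So it can, at an additive cost of $W$.

\section{Two Extensions}
\label{sec:extensions}

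\subsection{Pure Privacy and a Smaller Power of $1/\alpha$}

Gao and Sheffet give a second algorithm, whose error grows as $(1/\alpha)^{(d-1)/2}$. They also ask for a private version of the nearest-neighbor construction of kernels in~\cite{AHV04}, which goes back to Dudley~\cite{Dud74} and to Bronshteyn and Ivanov~\cite{BI75}. Once~\eqref{eq:fat} is available, such a version is short.

We use {\tt AboveThreshold}~\cite[Section~3.6]{DR14}. It adds $\Lap(2/\epsilon_0)$ noise to a threshold and $\Lap(4/\epsilon_0)$ noise to each query in a list. It reports the first query whose noisy value reaches the noisy threshold. For queries of sensitivity $1$ it is $\epsilon_0$-DP.

\begin{theorem}
\label{thm:pure}
Theorem~\ref{thm:kernel} also holds for an $\epsilon$-DP algorithm with
\[
E=\epsilon^{-1}(2d)^{O(d)}\,(1/\alpha)^{\frac{d-1}2}\log\tfrac1{\alpha\beta},
\]
and for an $(\epsilon,\delta)$-DP algorithm with
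\[
E=\epsilon^{-1}(2d)^{O(d)}\,(1/\alpha)^{\frac{d-1}4}\sqrt{\log\tfrac1\delta}\,\log\tfrac1{\alpha\beta}.
\]
\end{theorem}
\begin{proof}
Put $\rho=\sqrt{\alpha/d}$. Let $Y$ be a grid on the boundary of $[-4,4]^d$ that comes within distance $\rho$ of every boundary point, with $|Y|\le(2d)^{O(d)}\alpha^{-(d-1)/2}$. Run Steps~1--2 of Algorithm~\ref{alg:kernel}, put $k=\min_ih(v_i)$, and release
\[
\kappa=\min\{K,\ \lfloor k+\Lap(4/\epsilon)\rfloor+E\}.
\]
For each $y\in Y$, run {\tt AboveThreshold} with threshold $\kappa-3E$ on the queries $h(z)$, $z\in\Lambda$, in order of increasing distance from $y$. Put the reported point $z_y$ in $\calS$.

The sample and $\kappa$ cost $\epsilon/2+\epsilon/4$. The $|Y|$ runs are jointly $\frac\epsilon4$-DP if $\epsilon_0=\epsilon/(4|Y|)$. By advanced composition~\cite[Theorem~3.20]{DR14}, they are jointly $(\frac\epsilon4,\delta)$-DP if $\epsilon_0=\epsilon/(16\sqrt{|Y|\ln(1/\delta)})$. In either case, choose an integer $E=O(\epsilon_0^{-1}\log(|Y|N/\beta))$ such that, with probability at least $1-\beta/3$, all the Laplace variables are at most $E/2$ in absolute value. This event replaces (iii).

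Now~\eqref{eq:fat} and~\eqref{eq:kappa} hold as before. Each run halts no later than the first point of $\Lambda\cap D_P(k)$ in its list, and it halts at a point of depth at least $\kappa-4E$. So $\calS\subset D_P(\kappa-4E)$, and $\|y-z_y\|\le\|y-p\|$ for all $y\in Y$ and $p\in\Lambda\cap D_P(k)$.

Fix a unit vector $u$ and put $H=\max_{x\in D_P(k)}\langle x-c,u\rangle$. By~\eqref{eq:fat}, $H\ge\frac1{2d}$. By Lemma~\ref{lem:mesh}, some $p\in\Lambda\cap D_P(k)$ has $\langle p-c,u\rangle\ge(1-\alpha)H$. The ray from $p$ in direction $u$ travels a distance of at least $2$ before it leaves $[-4,4]^d$. Take $y\in Y$ within $\rho\le1$ of the exit point. Then $y-p=tu+w$ with $t\ge1$, $w\perp u$ and $\|w\|\le\rho$. It follows that
\[
\langle y-z_y,u\rangle\ \le\ \|y-p\|\ \le\ t+\rho^2/2\ =\ \langle y-p,u\rangle+\tfrac\alpha{2d}.
\]
Hence $\langle z_y-c,u\rangle\ge(1-2\alpha)H$. As $u$ was arbitrary, $c+(1-2\alpha)(D_P(k)-c)\subset\CH(\calS)$. Running the algorithm with $\alpha/2$ completes the proof.
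\end{proof}

\subsection{Degenerate Regions}
\label{sec:degenerate}

Following the strategy of~\cite{KSS20}, though with a different score, we first select an affine subspace privately and then work inside it.

\begin{theorem}
\label{thm:degenerate}
Theorem~\ref{thm:main} holds with no non-degeneracy assumption if $K$ is a sufficiently large constant multiple of $d\upsilon\Delta$. Thus $O(d^2\upsilon\Delta)$ points suffice for every input.
\end{theorem}
\begin{proof}
Let $F_j$ be the affine hull of $D_P(j)$. These subspaces are nested, so at most $d+1$ distinct non-empty ones occur. Each is an intersection of hyperplanes from Fact~\ref{fact:tukey}. The reduced row echelon form of its equations therefore gives it a unique name of $L=\poly(d)\cdot\upsilon$ bits. Give the name of a subspace $F$ the score
\[
s(F)=|\{j:\ \Delta<j\le K,\ F_j=F\}|,
\]
and give all other $L$-bit strings the score $0$. The indices counted by $s(F)$ form an interval. For neighbors $P,P'$ we have $D_P(j+1)\subset D_{P'}(j)\subset D_P(j-1)$, so only the two endpoints of this interval can be lost. Hence $s$ has sensitivity at most $2$.

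Select a string by the $\epsilon$-DP exponential mechanism, and abort if it names no subspace. This is efficient, since at most $d+1$ strings have a non-zero score. The best score is at least $(K-\Delta)/(d+1)$. With probability at least $1-\beta$, the selected score falls short of it by only $O((L+\log\frac1\beta)/\epsilon)=O(\upsilon\Delta)$; see~\cite[Theorem~3.11]{DR14}. Since $W\le\upsilon\Delta$, our choice of $K$ then gives $s(F)\ge W$. Write the interval of $F$ as $(a,b]$, so that $b-W\ge a\ge\Delta$.

If $F$ is a single point, then $D_P(K)=F$, and we return $\kappa=K$ and $\calS=F$. Otherwise, parametrize $F$ by $d'=\dim F$ of the coordinates. Run Algorithm~\ref{alg:kernel} in dimension $d'$ on the restriction of $h$ to $F$, with the same $m,r,\sigma,E$. Its regions are the sets $D_P(j)\cap F$, and its queries still have sensitivity $1$.

The regions with $j>b$ have zero volume in $F$. The region $D_P(b)$ has volume at least $\Vmin$ in the chosen coordinates, by the bound on denominators in the proof of Fact~\ref{fact:tukey}. By Lemma~\ref{lem:sample}, we may therefore replace event (i) by $a<J\le b$. On this event $D_P(J)\subset F$, so restricting to $F$ changes none of $D_P(J)$, $D_P(k)$ and $D_P(\kappa)$. The rest of the proof of Theorem~\ref{thm:kernel} applies as written, and it gives~\eqref{eq:sandwich} with $\Delta<\kappa\le K$. Halving $\epsilon$ and $\beta$ pays for the extra step.
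\end{proof}

\section{Conclusions, Applications and Open Problems}

The kernel theorem follows from three steps: sample from a secret Tukey region, take the largest simplex of the sample, and release noisy depths on that simplex's mesh.

\paragraph{Applications.}
Every application in~\cite{GS21} is a post-processing of the kernel, so all of them carry over. Specifically, let $\mu$ be a measure of convex sets that is monotone, translation invariant and homogeneous of degree $t$. Examples are diameter, width, volume, surface area and the radius of the smallest enclosing ball. Then~\eqref{eq:sandwich} gives
\[
(1-\alpha)^t\,\mu\big(D_P(\kappa)\big)\ \le\ \mu\big(\CH(\calS)\big)\ \le\ \mu\big(D_P(\kappa-\Delta)\big).
\]

\paragraph{Open Problems.}
We do not know whether the exponents of $1/\alpha$ in Theorem~\ref{thm:pure} are optimal. Also, the loss $W$ is linear in $\upsilon$, whereas under approximate privacy a single deep point can be found with a far milder dependence on $\upsilon$~\cite{BMNS19}. It would be interesting to obtain such a dependence for kernels.

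\begin{thebibliography}{DMNS06}
\small

\bibitem[AAS26]{AAS26} M.~Afzali, H.~Ashtiani and A.~Smith. Private evaluation of high-dimensional functions. arXiv:2610.24477, 2026.

\bibitem[AHV04]{AHV04} P.~K.~Agarwal, S.~Har-Peled and K.~R.~Varadarajan. Approximating extent measures of points. \emph{J.~ACM} 51(4), 2004.

\bibitem[BCH15]{BCH15} S.~Brazitikos, G.~Chasapis and L.~Hioni. Random approximation and the vertex index of convex bodies. arXiv:1512.02449, 2015.

\bibitem[BI75]{BI75} E.~M.~Bronshteyn and L.~D.~Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math.~J.} 16, 1975.

\bibitem[BMNS19]{BMNS19} A.~Beimel, S.~Moran, K.~Nissim and U.~Stemmer. Private center points and learning of halfspaces. \emph{COLT}, 2019.

\bibitem[BMZ22]{BMZ22} O.~Ben-Eliezer, D.~Mikulincer and I.~Zadik. Archimedes meets privacy: On privately estimating quantiles in high dimensions under minimal assumptions. arXiv:2208.07438, 2022.

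\bibitem[BZ25]{BZ25} G.~Brown and L.~Zakynthinou. Tukey depth mechanisms for practical private mean estimation. arXiv:2502.18698, 2025.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9(3--4), 2014.

\bibitem[Dud74]{Dud74} R.~M.~Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J.~Approx. Theory} 10, 1974.

\bibitem[Ede87]{Ede87} H.~Edelsbrunner. \emph{Algorithms in Combinatorial Geometry}. Springer, 1987.

\bibitem[GJMR22]{GJMR22} J.~Gillenwater, M.~Joseph, A.~Mu\~noz Medina and M.~Ribero. A joint exponential mechanism for differentially private top-$k$. \emph{ICML}, 2022. arXiv:2201.12333.

\bibitem[GS21]{GS21} Y.~Gao and O.~Sheffet. Differentially private approximations of a convex hull in low dimensions. \emph{ITC}, LIPIcs 199, 18:1--18:16, 2021. Full version: arXiv:2007.08110.

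\bibitem[KSS20]{KSS20} H.~Kaplan, M.~Sharir and U.~Stemmer. How to find a point in the convex hull privately. \emph{SoCG}, LIPIcs 164, 52:1--52:15, 2020. arXiv:2003.13192.

\bibitem[LW86]{LW86} N.~Littlestone and M.~K.~Warmuth. Relating data compression and learnability. Manuscript, 1986.

\bibitem[LZ91]{LZ91} J.~C.~Lagarias and G.~M.~Ziegler. Bounds for lattice polytopes containing a fixed number of interior points in a sublattice. \emph{Canad. J.~Math.} 43, 1991.

\bibitem[MOS26]{MOS26} B.~Mahpud, D.~Omer and O.~Sheffet. Differentially private approximation of the John ellipsoid. arXiv:2609.32606, 2026.

\bibitem[MT07]{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.

\bibitem[Nas17]{Nas17} M.~Nasz\'odi. Approximating a convex body by a polytope using the epsilon-net theorem. arXiv:1705.07754, 2017.

\bibitem[Tuk75]{Tuk75} J.~W.~Tukey. Mathematics and the picturing of data. \emph{Proc. International Congress of Mathematicians}, vol.~2, 1975.

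\end{thebibliography}
\end{document}
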